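# A Necessary and Sufficient Condition for Exact Solutions of the Singularly Perturbed Riccati Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolaev proved that a formal solution of $\hbar\partial_xf=af^2+bf+c$ is Borel summable if the WKB ray lies in a halfstrip which is free of turning points and on which the coefficients obey uniform Gevrey bounds. We replace the halfstrip condition with one that is necessary and sufficient. The ray may meet or approach turning points of any order, provided they are resonant, which is a property of the formal solution. We also find the exact width of the halfstrip on which the Borel transform is holomorphic with exponential growth, and we show that uniqueness needs no asymptotic condition. The uniform Gevrey bounds are replaced by a one-sided inequality at the far end of the ray. For polynomial coefficients independent of $\hbar$, this inequality is itself necessary in all but finitely many directions.

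**2020 MSC:** 34M60 (primary); 34E20, 34M40, 40G10.

## 1. Introduction

This article asks when the singularly perturbed Riccati equation
$$\hbar\partial_xf=af^2+bf+c \tag{1.1}$$
has a *canonical exact solution*. This means a holomorphic solution with uniform Gevrey asymptotics as $\hbar\to0$ in a Borel disc $\{\operatorname{Re}(1/\hbar)>\lambda\}$.

**Motivation.** Such solutions are the analytic foundation of exact WKB analysis. The main theorem of Nikolaev [N1] constructs them under two hypotheses. First, the WKB ray from the basepoint must lie in a halfstrip without turning points. Second, the coefficients must satisfy uniform Gevrey bounds on that halfstrip. The solution is then unique among those with Gevrey asymptotics.

The first hypothesis is not necessary: §2 contains a divergent formal solution which is Borel summable although its ray runs into a turning point. We determine which turning points are true obstructions.

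**Setting and Overview of Main Results.** In this introduction, let $a=1$, and let $b,c$ be polynomials in $\hbar$ whose coefficients $b_k,c_k$ are rational in $x$. Suppose $D_0=b_0^2-4c_0\not\equiv0$. As in [N1, §6.1], assume that
$$b_k/\sqrt{D_0}\ \text{ and }\ c_k/D_0\ \text{ are bounded near every pole of } D_0\,dx^2 \text{ of order at least } 2. \tag{1.2}$$
Let $\Sigma$ be the Riemann surface of $\sqrt{D_0}$ with these poles removed. It carries the form $dz=\sqrt{D_0}\,dx$ and the flat metric $|dz|$. Its points over zeros of $D_0$, over poles of the coefficients, or over $\infty$ are called *critical*. Away from them, (1.1) has a formal solution $\hat f=\sum f_n\hbar^n$ with $2f_0+b_0=\sqrt{D_0}$.

A critical point is *opaque* if the radius of convergence of the Borel transform of $\hat f$ tends to zero there. Otherwise it is *transparent*. A *WKB ray* is a path $\gamma(t)$ along which $dz=dt$. We allow it to pass through critical points.

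**Theorem 1.1.** *Let $p\in\Sigma$ be a noncritical point over $x_0$, and let $\gamma$ be any infinite WKB ray from $p$. The following are equivalent.*

1. *Equation (1.1) has a holomorphic solution $f$ on the product of a disc around $x_0$ and a Borel disc, with $f(x_0,\hbar_n)\to f_0(p)$ for some sequence $\hbar_n\to0$.*
2. *The numerical series $\hat f(p,\hbar)$ is Borel summable.*
3. *There is a canonical exact solution near $x_0$ with expansion $\hat f$.*
4. *The closure of $\gamma$ contains no opaque point.*

*The solution in (1) is necessarily the one in (3). The distance from $\gamma$ to the opaque points equals the supremum of all $\delta$ such that the Borel transform of $\hat f(p,\hbar)$ is holomorphic with exponential growth in the $\delta$-neighbourhood of $\mathbb R_+$.*

*A turning point is transparent if and only if it is **resonant**: $\hat f$ is a quotient of two power series in $\hbar$ whose coefficients are holomorphic at that point. Turning points of odd order are never resonant.*

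This is a special case of Theorems 4.3 and 5.2. Those results allow sectorial coefficients on any domain, and they contain the main theorem of [N1]. The resonance criterion also covers simple poles of the usual types.

Necessity of (4) requires no condition at infinity. For sufficiency, a one-sided inequality can replace (1.2). Some such condition is needed, and in §6.3 we show that ours is necessary for $\hbar$-independent polynomial coefficients outside finitely many directions. We do not characterise the admissible behaviour at infinity for arbitrary dependence on $\hbar$.

**Discussion and method.** Summability in a halfstrip without turning points is due, in various settings, to Dunster, Lutz and Schäfke [DLS], Koike and Schäfke (see [I]), Nemes [Ne] and Nikolaev [N1, N2]. Nemes's theorem contains the lower bound for the width in his setting. For simple turning points and simple poles of Schrödinger equations, the failure of summability on Stokes curves underlies the connection formulas of Voros [V] and Koike [Ko]. The Borel singularities are described in [N3] when all zeros are simple.

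Resonance is a projective form of Matkowsky's condition [M]. Sibuya [Si] and Fruchard and Schäfke [FS] related that condition to the existence of solutions which stay bounded across a turning point; see also [DM]. Kenens [Ke] proved summability for certain such solutions which join two saddles. To our knowledge, resonance has not previously been identified as the exact condition for Borel summability.

We study the radius $\varrho$ and the width $w$ of the Borel transform as functions on $\Sigma$. Both turn out to be $1$-Lipschitz, and $w$ cannot decrease along a ray. This gives necessity without any local normal form. For sufficiency, we correct an exponentially accurate approximate solution along a path which goes around the transparent points.

Several ingredients are borrowed. Testing summability at a single point goes back to work on the heat equation [LMS]. The principle that bounded solutions have Gevrey asymptotics is used in [N4] to extend [N1] to nonlinear systems; Lemma 5.4 is a version with the sharp constant. We also use Weyl's limit-point argument and Ovsyannikov's form of the Cauchy estimates.

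## 2. Singularly Perturbed Riccati Equations

**Background assumptions.** We work in the direction $\theta=0$. Other directions are obtained by replacing $(a,b,c)(x,\hbar)$ with $e^{-i\theta}(a,b,c)(x,e^{i\theta}\hbar)$. Put $\eta=1/\hbar$ and
$$\Pi_\lambda=\{\hbar:\operatorname{Re}\eta>\lambda\},\qquad \mathbb D_\delta=\{|\xi|<\delta\},\qquad \Xi_\delta=\{\operatorname{dist}(\xi,\mathbb R_+)<\delta\}.$$
We enlarge $\lambda\ge1$ whenever convenient. A holomorphic function $g$ on $\Pi_\lambda$ has a *Gevrey expansion $\hat g=\sum g_n\hbar^n$ of width $\delta$* if, for every $\delta'\in(0,\delta)$, there is a constant $C$ with
$$\Big|g(\hbar)-\sum_{k<n}g_k\hbar^k\Big|\le C\,n!\,(|\hbar|/\delta')^n\qquad(n\ge0,\ \hbar\in\Pi_\lambda). \tag{2.1}$$

Throughout, $X\subset\mathbb C$ is a domain and $a,b,c$ are holomorphic on $X\times\Pi_\lambda$. They have Gevrey expansions of a fixed finite width $\kappa>0$, with $C$ locally uniform in $x$. For polynomials in $\hbar$, any $\kappa$ will do. We assume $D_0=b_0^2-4a_0c_0\not\equiv0$. The zeros of $D_0$ in $X$ are the *turning points*.

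**Definition 2.1.** The Borel transform of $\hat g$ is $\mathfrak B\hat g=\sum g_{n+1}\xi^n/n!$. The *radius* of $\hat g$ is the radius of convergence of $\mathfrak B\hat g$. The *width* of $\hat g$ is the supremum of all $\delta$ such that $\mathfrak B\hat g$ extends holomorphically to $\Xi_\delta$ with at most exponential growth, and is $0$ if there is no such $\delta$. The series is *Borel summable* if its width is positive.

A *canonical exact solution* near $x_0$ is a holomorphic solution on some $U_0\times\Pi_\lambda$, with $U_0\ni x_0$, which has a Gevrey expansion of positive width uniformly on $U_0$.

These are the notions of summability and exact solution used in [N1]. We do not consider the weaker notion of summability which imposes conditions only on $\mathbb R_+$. The facts (A1)–(A4) cited below are in the Appendix.

**Examples.**

1. The equation $\hbar\partial_xf=xf+\hbar x/(1+x^2)$ has the solution
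$$f=-\int_0^\infty\frac{e^{-\eta\xi}\,d\xi}{1+x^2+2\xi}.$$
Here $z=x^2/2$. For $x_0=is$ with $0<s<1$, the ray hits the turning point $0$. The formal solution diverges, but it is Borel summable with width $(1-s^2)/2$.

2. The formal solution of $\hbar\partial_xf=(1\pm\hbar x)f+\hbar$ has Borel transform $-\exp(\mp(x\xi+\xi^2/2))$. It is summable only for the upper sign. The two equations have the same rays and no critical points, so the geometry of $D_0$ alone cannot decide summability.

## 3. Formal Perturbation Theory

### 3.1 The Standard Form

Let $\Sigma^\circ=\{(x,\sigma)\in X\times\mathbb C:\sigma^2=D_0(x)\ne0\}$, and call its points *regular*. A local primitive $z$ of $\sigma\,dx$ is a *Liouville coordinate*.

Equation (1.1) is the equation for $f=\psi_1/\psi_2$, where
$$\hbar\partial_x\psi=M\psi,\qquad M=\begin{pmatrix}b/2&c\\-a&-b/2\end{pmatrix}. \tag{3.1}$$
A *frame* is a holomorphic matrix $G$, independent of $\hbar$ and of determinant $1$, whose columns are eigenvectors of $M_0$ for $\sigma/2$ and $-\sigma/2$. A global frame exists on $\Sigma^\circ$, because line bundles on open Riemann surfaces are trivial. The substitution $\psi=e^{-\eta z/2}Gu$ gives
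$$\partial_zu=(\eta P+B)u,\qquad P=\operatorname{diag}(1,0),\qquad B=\eta\sigma^{-1}G^{-1}(M-M_0)G-G^{-1}\partial_zG. \tag{3.2}$$
The ratio $F=u_1/u_2$ satisfies the *standard form*
$$\partial_zF=\eta F+A_0+A_1F+A_2F^2, \tag{3.3}$$
where $A_0=B_{12}$, $A_1=B_{11}-B_{22}$ and $A_2=-B_{21}$. These coefficients have locally uniform Gevrey expansions of width $\kappa$.

Equation (3.3) has a unique formal power series solution $\hat F$, and $\hat F=O(\hbar)$. Its image under $G$ is the formal solution $\hat f$ of (1.1) attached to the given sheet. Where $f_0=\infty$, we use $1/f$ as the unknown. The *formal amplitude* normalised at $p$,
$$\hat u=\exp\Big(\int_p(\hat B_{21}\hat F+\hat B_{22})\,dz\Big)\begin{pmatrix}\hat F\\1\end{pmatrix}, \tag{3.4}$$
is a formal solution of (3.2).

Write $\hat g\star v=g_0v+\mathfrak B\hat g*v$, where $*$ is convolution along $[0,\xi]$. Then $\phi=\mathfrak B\hat F$ satisfies
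$$\partial_z\phi-\partial_\xi\phi=\mathfrak B\hat A_0+\hat A_1\star\phi+\hat A_2\star(\phi*\phi). \tag{3.5}$$

Define
$$\varrho(p)=\min\{\kappa,\text{ radius of }\hat F(p)\},\qquad w(p)=\min\{\kappa,\text{ width of }\hat F(p)\}.$$
By (A1), neither number changes if we change the frame or replace $\hat F$ by $\hat f$. Clearly $w\le\varrho$.

We use the classical fact that, away from turning points, an equation with locally uniformly Gevrey coefficients has locally uniformly Gevrey formal solutions [CRSS], [N1, §3.3]. Thus $\varrho>0$ on $\Sigma^\circ$.

### 3.2 Propagation in the Borel Plane

**Proposition 3.1 (propagation).**

1. *The functions $\varrho$ and $w$ are locally $1$-Lipschitz in $z$.*
2. *On a horizontal segment, $w$ is a nondecreasing function of $\operatorname{Re}z$.*
3. *If $\delta<\varrho(p)$, then $\phi$ is holomorphic and bounded on $U\times\mathbb D_\delta$ for some neighbourhood $U$ of $p$. If $\delta<w(p)$, then $\phi$ is holomorphic with uniform exponential growth on some $U\times\Xi_\delta$.*

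*Proof.* Let $\Omega$ be $\mathbb D_\delta$ with $0<\delta<\varrho(p)$, or $\Xi_\delta$ with $0<\delta<w(p)$. Take a Liouville coordinate disc $\mathbb D_r\Subset\Sigma^\circ$ centred at $p$, with $r\le\delta$. The series $v=\sum u_n\xi^n/n!$ formally satisfies
$$\partial_zv=P\partial_\xi v+\hat B\star v,\qquad v(0,\xi)=v_*(\xi):=\Big(\int_0^\xi\phi(p,s)\,ds,\ 1\Big)^{\mathsf T}. \tag{3.6}$$
Choose $C$ and $\lambda$ such that $|v_*|\le Ce^{\lambda|\xi|}$ and $|\mathfrak B\hat B|\le Ce^{(\lambda-1)|\xi|}$ on $\mathbb D_r\times\Omega$. Let $\tau_h$ replace $\xi$ by $\xi+h$ in the first component only, and put
$$v^{(0)}(z)=\tau_zv_*,\qquad v^{(k+1)}(z)=\int_0^z\tau_{z-s}\big[\hat B(s)\star v^{(k)}(s)\big]\,ds.$$
Consider the convex domain
$$\mathcal D=\{(z,\xi):z\in\mathbb D_r,\ \xi\in\Omega,\ z+\xi\in\Omega\}.$$
With $(z,\xi)$, it contains $(z,t\xi)$ for $t\in[0,1]$. It also contains $(s,\xi)$ and $(s,\xi+z-s)$ for $s\in[0,z]$. Hence each $v^{(k)}$ is holomorphic on $\mathcal D$. By induction, for some constant $K$,
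$$|v^{(k)}(z,\xi)|\le 2C\,\frac{(K|z|)^k}{k!}\,e^{\lambda(|z|+|\xi|)}.$$
So $\sum v^{(k)}$ solves (3.6) on $\mathcal D$ and has exponential growth.

Problem (3.6) determines all Taylor coefficients of its solution at $(0,0)$. The sum is therefore the continuation of $v$. Since $\mathfrak B\hat u=\partial_\xi v$ and $\hat F=\hat u_1/\hat u_2$, Cauchy's estimates and (A1) transfer the bounds to $\phi$ on slightly smaller domains.

The slice of $\mathcal D$ over $z$ contains $\mathbb D_{\delta-|z|}$ or $\Xi_{\delta-|z|}$ respectively. Letting $\delta$ increase to $\varrho(p)$ or $w(p)$ gives (3), and gives (1) by symmetry. If $\Omega=\Xi_\delta$ and $z\ge0$, the slice is all of $\Xi_\delta$. Thus $w(z)\ge w(p)$ for small $z\ge0$, and (2) follows by continuity. ∎

## 4. WKB Geometry

### 4.1 Critical Points and Rays

Extend the double cover $\Sigma^\circ$ over the turning points. Extend it also over those isolated points of $\mathbb P^1\setminus X$ where $D_0\,dx^2$ is holomorphic or has a simple pole. We obtain a Riemann surface $\Sigma$, possibly disconnected, on which $dz$ is holomorphic. The added points are called *critical*. Near each of them, $z=\zeta^k$ for a suitable coordinate $\zeta$ and some $k\ge1$. Let $d$ be the distance defined by $|dz|$.

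A *ray* is a path $\gamma$ in $\Sigma$ with $\int_{\gamma|[0,t]}dz=t$ for all $t$. It is *infinite* if it is defined for all $t\ge0$. At a critical point a ray has $k$ continuations, and all of them are allowed.

By Proposition 3.1, $\varrho$ and $w$ extend to $1$-Lipschitz functions on $\Sigma$. By continuity, $w$ is nondecreasing along every ray.

**Definition 4.1.** A critical point $p$ is *opaque* if $\varrho(p)=0$, and *transparent* otherwise. The set of opaque points is denoted by $\Lambda$.

**Proposition 4.2 (the radius).** *We always have $\varrho(p)\le d(p,\Lambda)$. Equality holds if $\varrho(p)<\kappa$ and the closed ball of radius $\varrho(p)$ about $p$ is compact.*

*Proof.* The inequality is the Lipschitz property. For the converse we prove the following.

*Claim. If $0<\varrho(q)<\kappa$ and $\varepsilon$ is small, then some $q'$ satisfies $d(q,q')\le\varepsilon$ and $\varrho(q')\le\varrho(q)-\varepsilon$.*

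Put $R=\varrho(q)$. Take $\varepsilon$ such that $5\varepsilon<R$, $R+2\varepsilon<\kappa$, and the closed $\varepsilon$-ball about $q$ is compact. These conditions are open in $q$, so by approximation we may assume that $q$ is regular. If the claim fails, then $\varrho>R'$ on the closed $\varepsilon$-ball for some $R'\in(R-\varepsilon,R)$.

Centre $z$ at $q$. For all but countably many $z_1$ with $|z_1|=\varepsilon$, the straight segment $[0,z_1]$ from $q$ misses the critical points. The inverse of $z$ then continues to a convex neighbourhood $W$ of this segment, with values in a compact subset of $\Sigma^\circ$. By Proposition 3.1(3), we may assume that $\operatorname{diam}W<2\varepsilon$ and that $\phi$ is holomorphic and bounded on $W\times\mathbb D_{R'}$.

Define
$$\mathcal K\chi(z,\xi)=2\int_0^{\xi/2}\phi(z,s)\chi(z,\xi-s)\,ds,$$
so that $\mathcal K\phi=\phi*\phi$. Consider the linear Volterra equation
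$$\chi(z,\xi)=\phi(z_1,\xi+z-z_1)+\int_{z_1}^z\big[\mathfrak B\hat A_0+\hat A_1\star\chi+\hat A_2\star\mathcal K\chi\big](s,\xi+z-s)\,ds$$
on the convex domain $\{z\in W,\ |\xi+z-z_1|<R'\}$. Each slice of this domain contains $\xi=0$, and on it $|\xi|<R'+2\varepsilon<\min(2R',\kappa)$. All kernels are therefore defined and bounded, and Picard iteration gives a holomorphic solution.

By (3.5), $\phi$ solves the same Cauchy problem near $(z_1,0)$, so $\chi$ continues $\phi$. Hence $\phi(q,\cdot)$ extends to the disc $|\xi-z_1|<R'$. As $z_1$ varies, these discs all contain $0$ and cover $\mathbb D_{R'+\varepsilon}$. This contradicts $R'+\varepsilon>R$ and proves the claim.

Now minimise $\varrho$ on the compact set $\{q:\varrho(q)+d(p,q)\le\varrho(p)\}$. By the claim, the minimum is $0$. So there is an opaque point within distance $\varrho(p)$ of $p$. ∎

### 4.2 Resonance

Let $\zeta$ be a local coordinate centred at a critical point $p$. We call $p$ *logarithmic* if the equation can be brought to the form $\hbar\partial_\zeta f=af^2+bf+c$, where $a_0,b_0,c_0$ and $\zeta a,\zeta b,\zeta c$ are holomorphic at $\zeta=0$. Here we allow a Möbius change of the unknown whose matrix is meromorphic in $\zeta$ and polynomial in $\hbar$, with determinant independent of $\hbar$. Such a change affects neither transparency, by (A1), nor resonance.

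Every turning point is logarithmic. So is a simple pole $x=0$ of $q_0$ in the equation $\hbar\partial_xf=f^2-q_0-\hbar q_1-\hbar^2q_2$, provided $xq_1$ and $x^2q_2$ are holomorphic. To see this, put $f=\sqrt{q_0}\,g+\hbar\ell/x$, where $\ell^2+\ell=(x^2q_2)(0)$.

At a logarithmic point, the vector $y=e^{\eta z/2}\psi$ satisfies
$$\partial_\zeta y=\big(\eta N(\zeta)+\zeta^{-1}Q(\zeta,\hbar)\big)y, \tag{4.1}$$
where $N=M_0+\frac12\partial_\zeta z$ and $Q=\zeta\eta(M-M_0)$ are holomorphic on a closed disc $|\zeta|\le r$. The formal solution $\hat y=G\hat u$ of (4.1) is unique up to a factor in $\mathbb C[[\hbar]]$. Continuation around $p$ multiplies it by $e^{2\pi i\hat s}$, where $2\pi i\hat s$ is the period of the form in (3.4).

**Theorem 4.3 (Resonance Theorem).** *For a logarithmic critical point $p$, the following are equivalent.*

1. *The point $p$ is transparent.*
2. *For some integer $m$, all coefficients of $\zeta^{m-\hat s}\hat y$ are holomorphic at $p$.*
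3. *The point $p$ is resonant: $\hat f$ is a quotient of two elements of $\mathcal R=\mathbb C\{\zeta\}[[\hbar]]$.*

*At a transparent turning point, the coefficients of $\hat y$ itself are holomorphic.*

*Proof.* (1)⇒(2). Fix $0<\delta<\varrho(p)$. Let $K$ bound $N$ and the norm of $\hat Q\star$ on $H^\infty(\mathbb D_{\delta'})^2$, for all $\delta'\le\delta$ and $|\zeta|\le r$. Choose $\zeta_1\neq0$ so small that $\varrho(\zeta_1)>\delta$ and $5|\zeta_1|<\delta/(4eK)$. Normalise $\hat u$ at $\zeta_1$. Then $v=\sum y_n\xi^n/n!$ satisfies
$$\partial_\zeta v=N\partial_\xi v+\zeta^{-1}\hat Q\star v,$$
and $|v(\zeta_1,\cdot)|\le C$ on $\mathbb D_\delta$.

Solve this equation by Picard iteration along a path from $\zeta_1$. Let $\ell=\int|d\zeta|$ and $L=\int|d\zeta/\zeta|$ along the path. Collect the terms with $j$ factors $N\partial_\xi$ and $k$ factors $\zeta^{-1}\hat Q\star$, and shrink the $\xi$-disc by $\delta/2j$ at each derivative. On $\mathbb D_{\delta/2}$, these terms are together bounded by
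$$C\Big(\frac{2j}{\delta}\Big)^j\frac{(K\ell)^j}{j!}\frac{(KL)^k}{k!}\le C\Big(\frac{2eK\ell}{\delta}\Big)^j\frac{(KL)^k}{k!}.$$
For $\ell<\delta/(4eK)$, the series converges and is bounded by $2Ce^{KL}$. As in Proposition 3.1, its sum continues $v$.

Every $\zeta$ with $0<|\zeta|\le|\zeta_1|$ is reached along an arc and a radius, with $\ell\le(1+\pi)|\zeta_1|$ and $L\le\pi+\log|\zeta_1/\zeta|$. Thus $y_n=O(|\zeta|^{-K})$ for every $n$, with the same $K$. The coefficients of $\zeta^{-\hat s}$ are $\zeta^{-s_0}$ times polynomials in $\log\zeta$. Since $\zeta^{-\hat s}\hat y$ is single-valued, (2) follows.

At a turning point, $\zeta^{-1}Q$ is holomorphic. The paths may then pass through $0$, which proves the last assertion.

(2)⇒(1). Normalise $\hat u$ on the circle $|\zeta|=r$. By Proposition 3.1(3) and (A1), there are $C,\delta>0$ such that the $n$-th coefficient of $\zeta^{m-\hat s}\hat y$ is bounded by $C\,n!\,\delta^{-n}$ on this circle. By the maximum principle, a familiar step in the theory of resonance (compare [DM]), the same bound holds inside.

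At any $\zeta\ne0$, the series $\hat F$ is the ratio of the components of $G^{-1}\zeta^{m-\hat s}\hat y$, and the denominator has nonzero constant term. By (A1), $\varrho\ge\min(\delta,\kappa)$ on the punctured disc.

(2)⇒(3). We have $\hat f=\hat y_1/\hat y_2$.

(3)⇒(2). The ring $\mathcal R$ is factorial, so $\hat f=h_1/h_2$ with $h_1,h_2$ coprime. Put $h=(h_1,h_2)^{\mathsf T}$. The Riccati equation and coprimality give
$$\hbar\zeta\partial_\zeta h-(\zeta N+\hbar\hat Q)h=\mu h\qquad\text{for some }\mu\in\mathcal R.$$
At $\hbar=0$, the vector $h$ is not identically zero and has slope $f_0$, so it is annihilated by $N$. Hence $\hbar$ divides $\mu$. Therefore
$$\exp\Big(-\int\frac{\mu\,d\zeta}{\hbar\zeta}\Big)h$$
is a formal solution of (4.1), of the form $\zeta^{\hat s'}\tilde h$ with $\hat s'\in\mathbb C[[\hbar]]$ and $\tilde h\in\mathcal R^2$. It equals $\hat y$ up to a unit of $\mathbb C[[\hbar]]$. Then $\hat s'-\hat s$ is an integer, and (2) holds. ∎

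**Corollary 4.4.** *A turning point of odd order is opaque, whatever the higher-order terms of $a,b,c$ may be.*

*Proof.* Let $x_*$ be the turning point and $\zeta=\sqrt{x-x_*}$. Centre $z$ at $x_*$, so that $z$ is odd in $\zeta$. Suppose the point is transparent. Then $\psi=e^{-\eta z/2}\hat y$ lies in $\mathbb C((\hbar))[[\zeta]]^2$ and solves $\hbar\partial_\zeta\psi=2\zeta\hat M(x_*+\zeta^2)\psi$. Hence $\psi$ is even in $\zeta$.

Let $g$ be a nonzero component of $\hat y$, divided by the largest possible power of $\hbar$, and put $\tilde g(\zeta)=g(-\zeta)$. Then $\tilde g=e^{-\eta z}g$, so
$$\hbar(\tilde g'g-\tilde gg')=-z'g\tilde g.$$
Setting $\hbar=0$ gives a contradiction. ∎

## 5. Exact Perturbation Theory

### 5.1 Existence and Uniqueness of Exact Solutions

**Definition 5.1.** Let $0<\delta\le\kappa$. An infinite ray $\gamma$ is *$\delta$-tame* if all closed balls of radius less than $\delta$ centred on $\gamma$ are compact, and one of the following holds.

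- **(T1)** The closure of $\gamma$ in $\Sigma$ is compact.
- **(T2)** For every $r<\delta$ there is a $T$ such that the inverse of the Liouville coordinate centred at $\gamma(T)$ continues to a map $\Xi_r\to\Sigma^\circ$, and, for some frame over $\Xi_r$ and some $\lambda$,
$$\operatorname{Re}A_1-|A_2+\overline{A_0}|\ge-\lambda\qquad\text{on }\Xi_r\times\Pi_\lambda. \tag{5.1}$$

A ray is *tame* if it is $\delta$-tame for some $\delta$.

**Theorem 5.2 (Main Theorem).** *Let $p$ be a regular point over $x_0$, and let $\gamma$ be a ray from $p$.*

1. *We always have $w(p)\le d(\gamma,\Lambda)$.*
2. *If $\gamma$ is $\delta$-tame, then $w(p)\ge\min\{\delta,d(\gamma,\Lambda)\}$.*
3. *A canonical exact solution with expansion $\hat f$ exists near $p$ if and only if $w(p)>0$. It is then the Borel sum of $\hat f$.*
4. *Let $f:U_0\times\Pi_\lambda\to\mathbb P^1$ be a holomorphic solution, where $U_0\ni x_0$. Suppose $f$ omits a value in $\mathbb P^1$ which is not a root of the leading-order equation at $x_0$. Then $f$ is the canonical exact solution at one of the two points over $x_0$.*

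*In particular, if $\gamma$ is tame, a canonical exact solution with expansion $\hat f$ exists near $p$ if and only if $d(\gamma,\Lambda)>0$.*

**Remarks.** When $a_0(x_0)\ne0$, the omitted value in (4) can be $\infty$. The equation then has at most two solutions without poles on the product of a disc around $x_0$ and a Borel disc, and each of them is a Borel sum.

Inequality (5.1) allows unbounded coefficients. For instance, it holds for the upper sign in Example 2 and fails for the lower sign. The next lemma shows that it follows from the usual bounds.

**Lemma 5.3.** *Suppose that, after a Möbius change of the unknown which is independent of $\hbar$, the equation reads $\hbar\partial_zf=af^2+bf+c$ on $\Xi_r\times\Pi_\lambda$, where $M_0$ and $\eta(M-M_0)$ are bounded. Then in some frame the $A_j$ are bounded on every thinner halfstrip.*

*Proof.* Take any frame, with columns $g_1,g_2$. The projector $\frac12+M_0=GPG^{-1}$ has norm $|g_1||g_2|$, so
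$$\log|g_1|\le C-\log|g_2|.$$
The left side is subharmonic and the right side is superharmonic. The least harmonic majorant of the left side therefore lies between them. Write it as $\operatorname{Re}\chi$, with $\chi$ holomorphic.

The frame $(e^{-\chi}g_1,e^{\chi}g_2)$ and its inverse are bounded. Its derivative is bounded on thinner halfstrips by Cauchy's estimates. Now use (3.2). ∎

Under the hypotheses of the main theorem of [N1], take $X$ to be the given WKB halfstrip. By Lemma 5.3, its rays are tame, and they stay at a positive distance from all critical points. So Theorem 5.2 contains that theorem.

### 5.2 Three Lemmas

For $\delta\ge0$, write $\omega=\bar\eta/|\eta|$ and
$$\mathfrak L_\delta\hat g=g_0+\int_0^{\delta\omega}e^{-\eta\xi}\,\mathfrak B\hat g(\xi)\,d\xi.$$
By (A3), where $\delta<\varrho$, the function $\mathfrak L_\delta\hat F$ satisfies (3.3) up to a locally uniform error $O(e^{-\delta|\eta|})$.

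**Lemma 5.4 (bounded solutions).** *Suppose the inverse of the Liouville coordinate centred at $p$ maps $\mathbb D_r$ into $\Sigma^\circ$. Let $F$ be a bounded holomorphic solution of (3.3) on $\mathbb D_r\times\Pi_\lambda$. Then $w(p)\ge\min\{r,\varrho(p)\}$, and $F(p,\cdot)$ is the Borel sum of $\hat F(p)$.*

*Proof.* Let $\delta<\min\{r,\varrho(p)\}$. By Proposition 3.1, $\phi$ is holomorphic near the compact set $\{|z|+|\xi|\le\delta\}$. For $0\le s\le\delta$, put
$$E(s)=e^{(\delta-s)|\eta|}\big(F-\mathfrak L_{\delta-s}\hat F\big)\big|_{z=s\omega}.$$
The error in (3.3) and the derivative of the moving endpoint both contribute $O(e^{-(\delta-s)|\eta|})$ to the derivative of the bracket. Both $F$ and $\mathfrak L_{\delta-s}\hat F$ are bounded, and $\omega\eta=|\eta|$. Hence
$$|E'(s)|\le C|E(s)|+C,\qquad|E(\delta)|\le C,$$
uniformly in $\eta$. By Grönwall's inequality, $E(0)$ is bounded. Now apply (A4) and (A2). ∎

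**Lemma 5.5 (halfstrips).** *Suppose the $A_j$ are holomorphic and satisfy (5.1). Then (3.3) has a holomorphic solution with $|F|\le1$ on $\Xi_r\times\Pi_\lambda$.*

*Proof.* Write $F=u_1/u_2$, where now $u$ solves the traceless system
$$\partial_zu=\begin{pmatrix}\frac12(\eta+A_1)&A_0\\-A_2&-\frac12(\eta+A_1)\end{pmatrix}u. \tag{5.2}$$
Along a horizontal line, $J=|u_1|^2-|u_2|^2$ satisfies
$$J'=\operatorname{Re}(\eta+A_1)|u|^2+2\operatorname{Re}\big((A_2+\overline{A_0})u_1\overline{u_2}\big)\ge(\operatorname{Re}\eta-\lambda)|u|^2.$$
So a solution with $J\le0$ on all of $z+\mathbb R_+$ is square integrable there. The Wronskian is constant, so such a solution is unique up to a factor.

Let $F_T(z,\hbar)$ be the value at $z$ of the solution of (3.3) which vanishes at $z+T$. Since $J$ increases, $F_T$ is holomorphic and $|F_T|\le1$. Any limit point as $T\to\infty$ is the initial value of a solution with $J\le0$ on $z+\mathbb R_+$. By uniqueness and Montel's theorem, $F_T$ converges locally uniformly. By uniqueness again, the limit solves (3.3) along horizontal lines, and hence as a holomorphic equation. ∎

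The next lemma carries summability backwards through transparent points.

**Lemma 5.6 (Main Technical Lemma).** *If $\gamma:[0,T]\to\Sigma$ is a ray with regular endpoints, then*
$$w(\gamma(0))=\min\Big\{\min_t\varrho(\gamma(t)),\ w(\gamma(T))\Big\}.$$
*If $\gamma$ is an infinite ray with compact closure and $\gamma(0)$ is regular, then $w(\gamma(0))=\inf_t\varrho(\gamma(t))$.*

*Proof.* Put $T=\infty$ in the second case, and let $m$ denote the right side. We have $w(\gamma(0))\le m$, because $w\le\varrho$ and $w$ is nondecreasing. For the converse, assume $m>0$.

*Step 1: Detours.* The closure of $\gamma$ contains finitely many critical points. Choose $\varepsilon<m/6$ so small that the closed $\varepsilon$-balls around them are disjoint coordinate discs with $z=\zeta^k$. We also require that these balls contain no other critical points and no endpoint of $\gamma$.

On each visit to such a ball, $\gamma$ traverses either a chord or two radii. Replace this piece by the shorter boundary arc with the same endpoints, traversed at constant speed in the same time. The new path $\tilde\gamma$ has bounded speed. It lies in a compact subset of $\Sigma^\circ$ on which $\varrho\ge m-\varepsilon$. Since $dz$ is exact on each ball, along $\tilde\gamma$ we have
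$$z=t+h(t),\qquad|h(t)|\le2\varepsilon,$$
and $h$ vanishes at the endpoints.

*Step 2: Correction of the approximate solution.* Use a global frame. Put $\delta=m-2\varepsilon$ and $\tilde F=\mathfrak L_\delta\hat F$. Uniformly along $\tilde\gamma$, the function $\tilde F$ is bounded and
$$R:=\partial_z\tilde F-\eta\tilde F-A_0-A_1\tilde F-A_2\tilde F^2=O(e^{-\delta|\eta|}).$$
The substitution $F=\tilde F+e^{\eta h}E$ turns (3.3) into $\dot E=\eta E+\mathcal N(t,E)$, where
$$\mathcal N=\dot z\,\big[(A_1+2A_2\tilde F)E+A_2e^{\eta h}E^2-e^{-\eta h}R\big].$$
On the ball $|E|\le e^{-2\varepsilon|\eta|}$, the function $\mathcal N$ is Lipschitz in $E$ with a constant independent of $t$ and $\eta$. Also $\mathcal N(t,0)=O(e^{-(m-4\varepsilon)|\eta|})$.

If $T<\infty$, let $F(T)$ be the Borel sum of $\hat F(\gamma(T))$. Then $E(T)=O(e^{-\delta|\eta|})$ by (A3). Consider
$$E(t)=e^{-\eta(T-t)}E(T)-\int_t^Te^{-\eta(s-t)}\mathcal N(s,E(s))\,ds,$$
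omitting the first term if $T=\infty$. We have $m-4\varepsilon>2\varepsilon$. So for large $\operatorname{Re}\eta$, the right side is a contraction of the ball $\sup_t|E|\le e^{-2\varepsilon|\eta|}$. Its fixed point lies in the interior of this ball and is $O(e^{-(m-4\varepsilon)|\eta|})$.

*Step 3: Holomorphy.* If $T<\infty$, then $F$ is holomorphic in $\eta$, because its terminal value is.

If $T=\infty$, fix $\eta_0$ and repeat the contraction with $F(\cdot,\eta_0)$ in place of $\tilde F$. The error $R$ is now holomorphic in $\eta$ and uniformly $O(|\eta-\eta_0|)$. We obtain a holomorphic family of solutions which is uniformly $O(|\eta-\eta_0|)$-close to $F(\cdot,\eta_0)$. Since $\tilde F$ is continuous in $\eta$, uniformly in $t$, these solutions lie in the ball of Step 2 for $\eta$ near $\eta_0$. They therefore coincide with $F$.

Thus $F$ at $t=0$ is holomorphic on some $\Pi_\lambda$ and differs from $\mathfrak L_\delta\hat F(\gamma(0))$ by $O(e^{-(m-4\varepsilon)|\eta|})$. By (A4) and (A2), $w(\gamma(0))\ge m-4\varepsilon$. Let $\varepsilon\to0$. ∎

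### 5.3 Proof of Theorem 5.2

(1) For every $t$, we have $w(p)\le w(\gamma(t))\le\varrho(\gamma(t))\le d(\gamma(t),\Lambda)$.

(2) Put $m=\min\{\delta,d(\gamma,\Lambda)\}$. By Proposition 4.2, $\varrho\ge m$ along $\gamma$. In case (T1), Lemma 5.6 gives $w(p)\ge m$. In case (T2), take $r<m$ and the corresponding $T$. Lemmas 5.5 and 5.4 give $w(\gamma(T))\ge r$, and then Lemma 5.6 gives $w(p)\ge r$.

(3) If $w(p)>0$, then $\hat f$ is uniformly Borel summable near $p$ by Proposition 3.1(3). By (A2), its Borel sum solves the equation and has the required expansion. Conversely, by (A2), a canonical exact solution is the Borel sum of its expansion.

(4) Choose a small closed disc $U$ about $x_0$ on which the omitted value is not a root. In the standard form at $p$, the roots are $0$ and $\infty$. The omitted value becomes a holomorphic function $v(z)$ with values in $\mathbb C^*$.

Suppose that $F(z_n,\hbar_n)\to c_*\in\mathbb C^*$ for some $\hbar_n\to0$ and $z_n\to z_*$ in $U$. By (3.2), the functions $t\mapsto F(z_n+\hbar_nt,\hbar_n)$ converge to $c_*e^t$ locally uniformly on $\mathbb C$. But $c_*e^t-v(z_*)$ has zeros, whereas $F-v$ has none. This contradicts Hurwitz's theorem.

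Hence $F$ approaches $\{0,\infty\}$ as $\hbar\to0$, uniformly on $U$. Since $U\times\Pi_\lambda$ is connected, for large $\lambda$ either $|F|<1$ throughout or $|F|>1$ throughout. In the second case, pass to the other sheet, where $-1/F$ is a standard unknown. Lemma 5.4 now shows that $F$ is the Borel sum of $\hat F$ at every interior point of $U$. Part (3) finishes the proof. ∎

## 6. Examples and Applications

### 6.1 Rational Coefficients

*Proof of Theorem 1.1.* Let $X$ be the complement of the poles of the coefficients. Then $\Sigma$ is a compact surface with the poles of $dz$ removed, so its closed balls are compact. By the local structure of trajectories at poles [St, §7], an infinite ray either has compact closure or tends to a pole. In the second case, for any $r$, the halfstrip of radius $r$ around a sufficiently late part of the ray lies in a small punctured neighbourhood of the pole.

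There the substitution $f=\sigma g$ gives
$$\hbar\partial_zg=g^2+\Big(\frac b\sigma-\hbar\frac{\partial_x\sigma}{\sigma^2}\Big)g+\frac c{\sigma^2}.$$
The function $\sigma^{-2}\partial_x\sigma$ is bounded near a pole of order at least $2$. By (1.2) and Lemma 5.3, every infinite ray is therefore $\kappa$-tame, and $\kappa$ is arbitrary. Since $\Lambda$ is finite, the theorem follows from Theorems 5.2 and 4.3 and Corollary 4.4. ∎

### 6.2 Schrödinger Equations

The equation $\hbar^2\partial_x^2Y=qY$ corresponds, through $f=-\hbar\partial_x\log Y$, to
$$\hbar\partial_xf=f^2-q. \tag{6.1}$$
For a rational potential independent of $\hbar$, the answer needs no hypothesis.

**Corollary 6.1.** *Let $q(x)\not\equiv0$ be rational. The opaque points of (6.1) are exactly the points over the zeros and simple poles of $q\,dx^2$. The width of $\hat f(p)$ equals the distance from the ray to these points. In particular, $\hat f(p)$ is not Borel summable if the ray meets one of them or accumulates at one of them.*

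*Proof.* The change $x\mapsto1/x$, $Y\mapsto Y/x$ preserves the form of the equation and, by (A1), the function $\varrho$. So it suffices to show that a finite point where $q$ has order $m\ge-1$, $m\ne0$, is opaque.

The substitution $f=\sqrt q\,g$ shows that this point is logarithmic. Let $t=z/2$ vanish there. The second component of $\hat y$ is $\hat H=e^{\eta t}q^{1/4}\hat Y$, where $\hat Y$ is the formal WKB solution. Its leading coefficient is a nonzero constant, and
$$2\partial_tH_{n+1}=\partial_t^2H_n-UH_n,\qquad U=q^{-1/4}\partial_t^2q^{1/4}\sim\frac{\nu^2-\frac14}{t^2},\qquad\nu=\frac1{m+2}.$$
By induction, $H_n\sim k_nt^{-n}$ in sectors, where
$$-2(n+1)k_{n+1}=\big((n+\tfrac12)^2-\nu^2\big)k_n.$$
No $k_n$ vanishes, since $m\ne0$. So condition (2) of Theorem 4.3 fails. The remaining statements follow from Theorem 1.1. ∎

For potentials that depend on $\hbar$, a purely geometric condition can take the place of tameness.

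**Proposition 6.2.** *Let $p$ be a regular point over $x_0\in X'$, where $X'\subset X$ is simply connected. Suppose that, for every $\hbar\in\Pi_\lambda$, the inverse of*
$$Z=2\int_{x_0}^x\sqrt{q(t,\hbar)}\,dt$$
*continues to a holomorphic map $x_\hbar:\Xi_r\to X'$, with the branch of the root given by $p$. Then (6.1) has $w(p)>0$.*

*Proof.* A holomorphic quadratic differential on a simply connected domain has no geodesic loops [St, §14.2]. Hence $x_\hbar$ is injective. By Bieberbach's inequality, $A=x_\hbar''/2x_\hbar'$ satisfies $|A|\le4/r$ on $\Xi_{r/2}$. It is jointly holomorphic in $(Z,\hbar)$.

The substitution $f=\sqrt q\,(1+F)/(1-F)$ turns (6.1) into
$$\partial_ZF=\eta F+A(1-F^2).$$
Lemma 5.5 gives a solution with $|F|\le1$. Variation of constants along horizontal lines improves this to $F=O(1/\operatorname{Re}\eta)$. So $f$ is holomorphic and close to $f_0$ on some $U_0\times\Pi_\lambda$. Now apply Theorem 5.2(4). ∎

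In particular, for an $\hbar$-independent potential on a simply connected domain, a WKB halfstrip alone gives summability, with no growth condition.

### 6.3 Necessity of the Condition at Infinity

Let $a\not\equiv0$, $b$ and $c$ be rational functions of $x$ alone, with no restriction on their poles. Put
$$V=\frac{2(a'b-ab')}{aD_0}.$$

**Proposition 6.3.** *Let $\gamma$ be a ray which tends to a pole of $D_0\,dx^2$ of order at least $3$. If $V$ is bounded at the pole, then $\gamma$ is $\kappa$-tame. Otherwise $V\sim\beta z^\nu$ along $\gamma$, for some $\beta\ne0$ and some rational $\nu>0$.*

1. *If $\operatorname{Re}\beta>0$, then $\gamma$ is $\kappa$-tame.*
2. *If $\operatorname{Re}\beta<0$, then $\hat f$ is not Borel summable at any regular point of $\gamma$.*

*Proof.* Put $g=(2af+b)/\sigma$, $F=(g-1)/(g+1)$ and $L=\partial_z\log(a/\sigma)=O(1/z)$. A direct calculation gives
$$\partial_zF=\eta F+\tfrac12L(1-F^2)-\tfrac14V(1-F)^2.$$
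The left side of (5.1) is at least $\min(\operatorname{Re}V,0)-|L|$. This proves the statements about tameness.

Now let $\operatorname{Re}\beta<0$, and choose $\arg\beta\in(\frac\pi2,\frac{3\pi}2)$. By monotonicity, it suffices to prove $w(\gamma(T))=0$ for large $T$. Centre $z$ at $\gamma(T)$. Its inverse is defined on the $1$-neighbourhood of the sector $|\arg z|\le\pi/(\nu+1)$, and $V\sim\beta z^\nu$ there.

Choose $\theta_1<0<\theta_2$ just outside the interval around $0$ on which $\operatorname{Re}(\beta e^{i(\nu+1)\theta})\le0$. That interval has length $\pi/(\nu+1)$, so we can arrange that $|\theta_j|<\pi/(\nu+1)$ and $\theta_2-\theta_1<\pi$. Lemmas 5.5 and 5.4 apply in both directions $\theta_j$. Thus $\phi(0,\cdot)$ has exponential growth in direction $\theta_j$. Its Laplace transform in that direction corresponds to the solution of (5.2) which is square integrable on $e^{i\theta_j}\mathbb R_+$.

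We next bound $\phi$ between these directions. Since the $A_j$ do not depend on $\hbar$, equation (3.5) integrates to
$$\phi(z,\xi)=-A_0(z+\xi)-\int_0^\xi\big[A_1\phi+A_2\,\phi*\phi\big](z+s,\xi-s)\,ds.$$
Solve this by successive approximations, as in [N1]. If $|A_j|\le K$ on $[z,z+\xi]$, the $n$-th term is bounded by $m_nK^{n+1}|\xi|^n/n!$, where
$$m_0=1,\qquad m_n=m_{n-1}+\sum_{i+j=n-2}m_im_j.$$
These are the Motzkin numbers, so $m_n\le3^n$. Hence $\phi(0,\xi)$ is holomorphic and $O(\exp(C|\xi|^{\nu+1}))$ for $\theta_1\le\arg\xi\le\theta_2$.

Suppose $w(\gamma(T))>0$, so that $\phi(0,\cdot)$ also has exponential growth on $\mathbb R_+$. The Phragmén–Lindelöf principle, applied on each side of $\mathbb R_+$, gives exponential growth in the whole sector. The two Laplace transforms then agree for large $\eta$ with $\arg\eta=-(\theta_1+\theta_2)/2$. Fix such an $\eta$. Then one nonzero solution of (5.2) is square integrable on both halflines.

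Up to a factor of polynomial size, (5.2) is equivalent to
$$\partial_z^2Y-L\partial_zY=\tfrac14\eta(\eta+V)Y.$$
The argument of $\eta\beta z^{\nu+2}$ lies in $(-\pi,\pi)$ on the first halfline and in $(\pi,3\pi)$ on the second. So the halflines lie in adjacent Stokes sectors of the irregular singular point. By the Liouville–Green approximation [O, Ch. 6], the solution which decays on the first is
$$\exp\Big(-(1+o(1))\,\frac{\sqrt{\eta\beta z^{\nu+2}}}{\nu+2}\Big)$$
on both. It grows on the second halfline, which is a contradiction. ∎

Suppose finally that $a\not\equiv0$, $b$ and $c$ are polynomials in $x$. The only pole is then at infinity, and it has order at least $4$. In direction $\theta$, the number $\beta$ is replaced by one of finitely many branches of $\beta e^{i(\nu+1)\theta}$. So the undecided case $\operatorname{Re}\beta=0$ occurs for finitely many $\theta$ only, and we obtain the following.

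**Corollary 6.4.** *Let $a\not\equiv0$, $b$ and $c$ be polynomials in $x$ of any degrees, with $D_0\not\equiv0$. In all but finitely many directions, the following holds for every infinite ray $\gamma$ from a regular point $p$. A canonical exact solution with expansion $\hat f$ exists near $p$ if and only if $\gamma$ is tame and every turning point in its closure is resonant.*

## Appendix A. Facts from Borel–Laplace Theory

All four statements hold uniformly in parameters whenever their hypotheses do.

**(A1)** Let $\Omega\ni0$ be convex and open. The series whose Borel transforms are holomorphic on $\Omega$, with a bound $Ce^{\lambda|\xi|}$, form an algebra. This algebra is closed under exponentials, and under reciprocals of series with nonzero constant term. Both facts follow from
$$|\phi^{*k}|\le C^k\frac{|\xi|^{k-1}}{(k-1)!}\,e^{\lambda|\xi|}.$$

**(A2) The Nevanlinna–Sokal theorem [So].** If $g$ has a Gevrey expansion $\hat g$ of width $\delta$, then $\hat g$ has width at least $\delta$, and $g$ is its Borel sum
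$$g_0+\int_0^\infty e^{-\eta\xi}\,\mathfrak B\hat g\,d\xi.$$
Conversely, if $\mathfrak B\hat g$ is holomorphic with exponential growth on $\Xi_\delta$, then the Borel sum has a Gevrey expansion of width $\delta$ on some $\Pi_\lambda$. Borel summation respects products and derivatives with respect to holomorphic parameters.

**(A3)** Let $\hat g$ and $\hat h$ have radius greater than $\delta$. Up to errors $O(e^{-\delta|\eta|})$ on some $\Pi_\lambda$:

- $\mathfrak L_\delta[\hat g\hat h]=\mathfrak L_\delta\hat g\cdot\mathfrak L_\delta\hat h$;
- $\mathfrak L_\delta[\eta\hat g]=\eta\,\mathfrak L_\delta\hat g$ if $g_0=0$;
- $\mathfrak L_\delta\hat g$ equals the Borel sum of $\hat g$ if $\hat g$ has width greater than $\delta$.

The first error is a double integral over a region where $|\xi|+|\xi'|\ge\delta$. The second is the boundary term of an integration by parts. The third is the Laplace integral along $\delta\omega+\mathbb R_+$. The constants depend only on upper bounds for $\delta$ and for the Borel transforms.

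**(A4)** Let $\hat g$ have radius greater than $\delta$, and let $0<\delta'\le\delta$. If $g$ is holomorphic on $\Pi_\lambda$ and $g-\mathfrak L_\delta\hat g=O(e^{-\delta'|\eta|})$, then $g$ has the Gevrey expansion $\hat g$ of width $\delta'$.

To see this, write $\mathfrak B\hat g=\sum\phi_k\xi^k$. For $n\ge1$,
$$\Big|\mathfrak L_\delta\hat g-\sum_{k<n}g_k\hbar^k\Big|\le\sum_{k\ge n-1}|\phi_k|\int_0^\delta t^ke^{-|\eta|t}dt+\sum_{k<n-1}|\phi_k|\int_\delta^\infty t^ke^{-|\eta|t}dt.$$
In each integral, $t^k\le\delta^{k-n+1}t^{n-1}$. So the right side is $O(n!\,\delta^{-n}|\hbar|^n)$. Finally, $e^{-\delta'|\eta|}\le n!\,(|\hbar|/\delta')^n$.
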